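# Exact form and optimal precision of the transverse mass kink at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study events in which $N$ mother particles each decay to a visible system and one invisible particle. We derive the exact region of masses allowed by such events, for unequal mother and invisible masses, variable visible masses and any recoil. The known stransverse mass endpoints are special cases. For generic production the true spectrum is a vertex of this region, except in one case in which kinematics cannot determine the masses. We then show that $n$ ideally measured events locate the vertex with an error of order $n^{-2/(2N-1)}$, and that no method has a better rate when the matrix element is unknown. For pair production the rate is $n^{-2/3}$, and it remains optimal in phase-space models whose likelihood is known exactly.

## 1 Introduction

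A stable neutral particle produced at the Large Hadron Collider carries away momentum that cannot be measured. If it comes from a short decay chain, invariant mass edges fix neither its mass nor that of its mother. The stransverse mass $m_{T2}$ [1] was designed for this situation, but it needs a trial value of the invisible mass as input.

Cho, Choi, Kim and Park [2] computed the endpoint of $m_{T2}$ for two identical mothers without recoil. They showed that a variable visible mass gives the endpoint a kink at the true invisible mass. Recoil also produces a kink [3], and the endpoint at finite recoil was given in [4]. Cheng and Han [5] identified $m_{T2}$ with the boundary of the kinematically allowed mass region. Unequal masses were treated at unlimited recoil in [6], and further in [7,8]. Most recently, Dong, Kong, Matchev and Matcheva [9] introduced the $N$-mother variable $m_{TN}$. They obtained its endpoint from two collinear configurations, for identical mothers and massless visible particles, and left massive visible systems and asymmetric events open.

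In this paper we solve the endpoint problem with all of these restrictions removed. We also determine how fast the kink converges to the true masses, a question for which we know of no earlier answer. Power laws near the $m_T$ and $m_{T2}$ endpoints were derived in [10] for special production kinematics. The idea of seeking the masses at the tip of an allowed region appears in [5,11], and our estimator is related to the method of [12] and to linear programming estimators in statistics [13].

Section 2 derives the allowed region and the condition for a vertex. Section 3 treats identical and unequal mothers and then finite samples. We conclude in section 4. The longer proofs are in two appendices.

## 2 Generic features of the allowed mass region

Let the $i$-th mother have mass $M_i$ and decay to an invisible particle of mass $m_i<M_i$ and a visible system of invariant mass $v_i$. The mass $v_i$ ranges over a set $V_i$, which is a point or a closed interval. Boldface denotes transverse vectors: $\mathbf P_i$ for the mother and $\mathbf p_i$ for the visible system. An observed event consists of the $N$ visible four-momenta and the *recoil*
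$$\mathbf u=\sum_i\mathbf P_i=\mathbf p_T^{miss}+\sum_i\mathbf p_i .$$

We describe a spectrum by the coordinates $\theta=(D_i,M_i)_{i=1}^N$, where $D_i=M_i^2-m_i^2$. A tilde marks trial values. In the rest frame of a mother, the visible system has energy $E$, momentum $q$ and light-cone momentum $\omega$:
$$E(v)=\frac{D+v^2}{2M},\qquad q(v)=\sqrt{E^2-v^2},\qquad \omega(v)=E+q. \tag{1}$$

A trial spectrum is *compatible* with an event if physical invisible momenta exist that satisfy all mass-shell conditions and reproduce $\mathbf p_T^{miss}$. For common trial masses, $m_{TN}(\tilde m)$ is the infimum of the compatible values of $\tilde M$ [5]. This is because the longitudinal invisible momentum can raise each mother mass from its transverse mass to any larger value.

Our basic tool is the following criterion, proved in appendix A. For a transverse unit vector $\mathbf t$, put
$$\ell_i=\sqrt{v_i^2+(\mathbf p_i\cdot\mathbf t)^2}-\mathbf p_i\cdot\mathbf t,\qquad 
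\tilde h_i=\tilde M_i\sinh\ln\frac{\tilde\omega_i(v_i)}{\ell_i},$$
with $\tilde h_i=+\infty$ if $\ell_i=0$. Then $\tilde\theta$ is compatible with the event if and only if $\tilde M_i-\tilde m_i\ge v_i$ for all $i$ and
$$g(\tilde\theta;\mathbf t)\equiv\sum_i\tilde h_i-\mathbf u\cdot\mathbf t\ \ge\ 0\qquad\text{for all }\mathbf t. \tag{2}$$

Appendix A establishes two more facts.

* The function $g$ is concave in $\tilde\theta$. In the coordinates $(D_i,M_i)$, the region allowed by any sample is therefore the physical part of a convex set.
* Let $h_i$ be $\tilde h_i$ at the true masses, and let $k_i=\mathbf P_i\cdot\mathbf t$. Then $h_i\ge k_i$. For any mother momentum, $v_i$ and $\mathbf t$, some decay direction gives $h_i=k_i$.

The visible momentum can now be eliminated. Define
$$\delta_i(v)=\ln\frac{\tilde\omega_i(v)}{\omega_i(v)},\qquad a_i=\frac{\tilde M_i}{M_i}\cosh\delta_i,\qquad b_i=\frac{\tilde M_i}{M_i}\sinh\delta_i .$$
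Since $\ell_i$ is the same for the true and the trial masses, $\tilde h_i=F_i(h_i)$, where
$$F_i(x)=\tilde M_i\sinh\Big(\operatorname{arsinh}\frac{x}{M_i}+\delta_i\Big)=a_ix+b_i\sqrt{x^2+M_i^2}. \tag{3}$$

**Theorem 1.** *Fix any mother momenta. A trial spectrum is compatible with all possible decays of these mothers if and only if $\tilde M_i-\tilde m_i\ge\max V_i$ for all $i$ and*
$$\sum_{i=1}^N\Big[(a_i-1)k_i+b_i\sqrt{k_i^2+M_i^2}\Big]\ge0\qquad\text{for all }\mathbf t, \tag{4}$$
*where $a_i,b_i$ are evaluated at the point of $V_i$ that minimizes $\delta_i$.*

*Proof.* We have $g=\sum_i[F_i(h_i)-k_i]$, and $F_i$ increases with both $x$ and $\delta_i$. At fixed $\mathbf t$, the minimum of $g$ over all decays is therefore reached when $h_i=k_i$ and $\delta_i$ is minimal. That minimum is the left side of (4). ∎

For a set of production configurations one imposes (4) on each of them. This covers initial state radiation, upstream decays and a finite collider energy.

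The minimum of $\delta_i$ is explicit. Differentiating (1) gives
$$v\,\frac{d}{dv}\ln\frac{\omega}{v}=-(1-y^2)^{-1/2},\qquad y=\frac{2mv}{D-v^2}.$$
Hence $d\delta/dv$ has the sign of $y-\tilde y$, which is the sign of
$$m\tilde D-\tilde mD+(\tilde m-m)v^2. \tag{5}$$
If $\tilde m\le m$, the minimum lies at an end of $V$. If $\tilde m>m$, it lies where $v^2$ is nearest to $(\tilde mD-m\tilde D)/(\tilde m-m)$.

We next ask when the allowed region singles out the true masses. In Theorems 2 and 3 we assume $m_i>0$ and $\min V_i<M_i-m_i$. We call the process *nondegenerate* if two conditions hold:

* the produced $(\mathbf P_i)$ fill an open subset of $\{\sum_i\mathbf P_i=\mathbf u\}$ for some $\mathbf u$;
* either this $\mathbf u$ is nonzero, or some $V_i$ is an interval.

**Theorem 2.** *For a nondegenerate process the true spectrum is a vertex. That is, there are a linear form $\lambda$ and a constant $\gamma>0$ such that every allowed $\tilde\theta$ obeys*
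$$\lambda(\tilde\theta-\theta)\ge\gamma\,|\tilde\theta-\theta|. \tag{6}$$
*If in addition all mother momenta with recoil $\mathbf u$ are possible, no other spectrum produces the same set of events.*

*If instead $\mathbf u=0$ in every event and every $v_i$ is fixed, a one-parameter family of spectra reproduces the observed events exactly.*

The first two statements are proved in appendix B.1. For the last, multiply every mother four-momentum by a common factor $r$ near 1 and keep the visible momenta. The recoil stays zero. The new masses are
$$\tilde M_i=rM_i,\qquad \tilde m_i^2=r^2M_i^2-2rM_iE_i+v_i^2,$$
and they are the same in every event. No method can then find $r$ without a model of production. The absence of a kink for squark pairs in [2] is an instance.

## 3 Features of the kink

### 3.1 Identical mothers

Let all branches have the same true masses, trial masses and range $V=[v_-,v_+]$. Suppose that $|\mathbf u|\le u$ in all events, and that the configuration $\mathbf P_i=\mathbf u/N$ with $|\mathbf u|=u$ occurs. Put $\kappa=u/N$ and $\mathcal E=\sqrt{M^2+\kappa^2}$.

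Applied to that configuration, (4) gives $b\,\mathcal E\ge|a-1|\kappa$. Conversely, this inequality implies $b\ge0$, so the summand of (4) is convex in $k$. It also makes the summand nonnegative for $|k|\le\kappa$. The mean of the $k_i$ lies in that range, so Jensen's inequality gives (4) for every configuration.

The allowed region is thus that of a single mother with transverse momentum $\kappa$, and only decays collinear with its motion need to be tested. If the invisible particle has transverse energy $W$ in such a decay, the trial transverse mass is
$$\mathcal M(W)=\Big[\big(\mathcal E-W+\sqrt{W^2+\tilde m^2-m^2}\,\big)^2-\kappa^2\Big]^{1/2}.$$
This increases with $W$ for $\tilde m<m$ and decreases with $W$ for $\tilde m>m$. The possible values are $W=m\cosh(\zeta(v)\pm Y)$, where
$$\sinh Y=\frac{\kappa}{M},\qquad \cosh\zeta(v)=\frac{M^2+m^2-v^2}{2Mm}.$$
It follows that
$$m_{TN}^{\max}(\tilde m)=\begin{cases}\mathcal M(W_{\max}),&\tilde m\le m,\\[2pt] \mathcal M(W_{\min}),&\tilde m\ge m,\end{cases} \tag{7}$$
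with
$$W_{\max}=m\cosh\big(\zeta(v_-)+Y\big),\qquad W_{\min}=m\cosh\operatorname{dist}\big(Y,[\zeta(v_+),\zeta(v_-)]\big).$$
The ratio of the right and left slopes at the kink is $W_{\max}/W_{\min}$.

For $N=2$ and $u=0$, eq. (7) is the result of [2]. For $N=2$ with recoil it covers the setting of [4]. For $V=\{0\}$ it proves that the configurations used in [9] give the global maximum, and for other $V$ it extends their formula.

### 3.2 Unequal mothers

For unequal masses, as in squark–gluino production, (4) does not in general reduce to a single configuration. If the recoil has magnitude $u$ and the energy is unrestricted, (4) must hold for all real $k_i$ with $|\sum_ik_i|\le u$. The endpoint of the ordinary $m_{TN}$ is the smallest common $\tilde M_i$ that satisfies the conditions of Theorem 1.

Two limits provide checks.

* Let $N=2$, $u=0$, $M_1=M_2$ and $\tilde M_1=\tilde M_2$, with different invisible masses as in [7]. Then (4) becomes $\min\delta_1+\min\delta_2\ge0$.
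* At unlimited recoil, (4) splits into the conditions $b_i\ge|a_i-1|$. For $v_i=0$ these read $\tilde D_i\ge D_i$ and $\tilde D_i/\tilde M_i^2\ge D_i/M_i^2$, which are the boundaries found in [6].

### 3.3 Construction of the kink from a finite sample

We now take $n$ independent events. We assume zero widths, exact momenta, a known assignment of particles to branches and no background.

The dynamics may be almost arbitrary. To state what we need, define a reference distribution $\nu_\theta$ of observed events as follows.

* The mother three-momenta follow a fixed distribution $\Pi$ of compact support.
* The $v_i$ are drawn independently from fixed distributions with supports $V_i\subset[0,M_i-m_i)$.
* The decays are isotropic.

Fix $0<\alpha\le\frac12$. Let $\mathcal P_\theta$ be the class of all distributions $\mathbb P$ that are concentrated on events compatible with $\theta$ and satisfy $\mathbb P\ge\alpha\nu_\theta$. Thus a small part of the true distribution must look like the reference one, and the rest is unrestricted. That rest may contain correlations, larger momenta and visible masses up to threshold. In this subsection $V_i$ and nondegeneracy refer to $\nu_\theta$.

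Let $\mathcal A_n$ be the set of spectra compatible with all $n$ events. We define the estimator $\hat\theta$ in two cases.

**Identical mothers.** Choose $v_0$ in the interior of $V$. If $\Pi$ allows a nonzero recoil, any $v_0\in V$ will do. Let $\hat\theta$ minimize
$$\frac{\tilde M^2-\tilde m^2+v_0^2}{2\tilde M} \tag{8}$$
over the common trial masses in $\mathcal A_n$, that is, on or above the observed endpoint curve. This needs no model of production and no prior estimate of the masses. The level sets of (8) are zero-recoil endpoint curves. That they touch the finite-recoil endpoint only at the true masses was exploited in [12].

**Unequal mothers.** For a nondegenerate process, let $\hat\theta$ minimize over $\mathcal A_n$ the linear form $\lambda$ constructed in appendix B.1 at a reference spectrum $\theta_0$. The true spectrum must lie in a neighbourhood of $\theta_0$, which does not shrink with $n$.

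**Theorem 3.** *In either case there are positive constants $c,C,\epsilon_0$ for which the following hold.*

*(a) For all $\theta$ near $\theta_0$, all $\mathbb P\in\mathcal P_\theta$ and all $\epsilon<\epsilon_0$,*
$$\Pr\big(|\hat\theta-\theta|>\epsilon\big)\le C\exp\big(-c\,n\,\epsilon^{N-1/2}\big). \tag{9}$$
*For identical mothers, $\theta_0$ is arbitrary and affects only the constants.*

*(b) For every estimator and all large $n$, there are $\theta$ near $\theta_0$ and $\mathbb P\in\mathcal P_\theta$ for which the error is at least $c\,n^{-2/(2N-1)}$ with probability at least $1/4$.*

*(c) Let $N=2$ and $\min V_i>0$. The conclusion of (b) also holds within the fully specified model*
$$d\mathbb P_\theta\propto w_\theta\prod_{i=1}^2\frac{d^3P_i}{P_i^0}\,d\mu_i(v_i)\,d\Omega_i . \tag{10}$$
*Here $\mu_i$ is a distribution on $V_i$ and $\Omega_i$ is the decay direction. The known weight $w_\theta\ge0$ is any bounded function of the observed momenta, supported in a fixed compact set, with $\sqrt{w_\theta}$ uniformly Lipschitz in $\theta$ and nonzero total rate.*

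The proof is in appendices B.2–B.4. The optimal error is therefore of order $n^{-2/3}$ for pairs, $n^{-2/5}$ for three mothers and $n^{-2/7}$ for four. The model (10) belongs to a class $\mathcal P_\theta$ whenever $w_\theta$ is bounded below on a large enough set. In that model, even the exact likelihood cannot improve on the rate of the kink.

It matters that the estimator is controlled by the data near the vertex. Consider the setting of [2]: two identical mothers, $\mathbf u=0$ and $v_-=0$. Draw events from $\nu_\theta$, with a bounded density for $v_i^2$. At any fixed $\tilde m<m$, appendix B.2 shows that
$$\Pr\big(m_{T2}(\tilde m)>m_{T2}^{\max}(\tilde m)-\epsilon\big)\le C\epsilon^{7/2}. \tag{11}$$
The largest observed $m_{T2}$ thus approaches the left branch no faster than $n^{-2/7}$. From the same events, (8) gives both masses at the rate $n^{-2/3}$.

## 4 Conclusion

Eq. (4) gives the exact allowed mass region for any number of one-step semi-invisible decays, with arbitrary masses and production kinematics. For identical mothers it reduces to the closed form (7). For generic production, either recoil or one variable visible mass makes the true spectrum a vertex, and without either the masses are kinematically ambiguous. A simple minimization finds the vertex at the optimal rate $n^{-2/(2N-1)}$.

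The rates are statements about ideal events, and we have not evaluated the constants in them. Widths, resolution and background will limit the precision in practice. The rate can also change if cuts or helicity zeros suppress the extreme decay directions. We have performed no simulation of these effects.

## Appendix A

Here we prove the criterion (2) and the two facts stated after it.

Consider one branch, and drop its index and the tildes. Assume $M-m\ge v$. A mother four-momentum $P$ of mass $M$ is admissible if and only if $P\cdot p=ME$. Indeed, $P-p$ then has mass $m$, and its energy in the mother frame is $M-E\ge0$. Varying the rapidity of $P$ shows that the admissible transverse momenta form the set
$$K=\Big\{\mathbf P:\ \sqrt{v^2+\mathbf p^2}\,\sqrt{M^2+\mathbf P^2}-\mathbf p\cdot\mathbf P\le\tfrac12(D+v^2)\Big\}. \tag{A1}$$
This is closed and convex. For $v>0$ it is, up to a translation, the ellipse of [5].

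Write $\mathbf P\cdot\mathbf t=M\sinh\chi$ and suppose $\ell>0$. Minimizing the left side of the inequality in (A1) over the other component of $\mathbf P$ gives
$$\frac M2\Big(\ell e^{\chi}+\frac{v^2}{\ell e^{\chi}}\Big).$$
This is at most $ME$ exactly when $E-q\le\ell e^\chi\le E+q$. Hence
$$\sup_{\mathbf P\in K}\mathbf P\cdot\mathbf t=M\sinh\ln(\omega/\ell)=h .$$
If $\ell=0$, then $v=0$ and $\mathbf p\cdot\mathbf t\ge0$. In that case $K$ contains a ray along $\mathbf p$, and it is unbounded in both directions orthogonal to $\mathbf p$ (it is the whole plane if $\mathbf p=0$). The supremum is then infinite.

Compatibility means $\mathbf u\in\sum_iK_i$. This sum is convex and has support function $\sum_ih_i$, so (2) follows once the sum is known to be closed. There are two cases.

* If $\sum_ih_i=\infty$ for every $\mathbf t$, the sum lies in no half-plane and is the whole plane.
* Otherwise all $\ell_i$ are positive on an arc of directions. Suppose a sequence of sums $\sum_i\mathbf P_i$ converges. Along two independent directions of the arc, each summand is bounded above, and hence also below. A subsequence of the summands converges, so the sum is closed.

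The inequality in (A1) is jointly convex in $(\mathbf P,D,M)$. The supremum $h$ of a linear function of $\mathbf P$ over this set is therefore concave in $(D,M)$. The threshold condition is equivalent to the linear conditions $M\ge v$ and $D+v^2\ge2Mv$. This proves the first fact.

For the second, take the true masses. Inverting the relation between $h$ and $\ell$ gives
$$\mathbf p\cdot\mathbf t=\phi(h),\qquad \phi(x)=\frac{Ex-q\sqrt{x^2+M^2}}{M},$$
and $\phi$ is strictly increasing. Put $k=\mathbf P\cdot\mathbf t$ and $e=\sqrt{k^2+M^2}$. In the mother frame, the four-vector $(0,\mathbf t,0)$ has time component $-k/M$ and spatial part $(e/M)\vec\tau$, with $\vec\tau$ a unit vector. If the visible system is emitted along $\vec\Omega$, then
$$\mathbf p\cdot\mathbf t=\frac{Ek+qe\,\vec\Omega\cdot\vec\tau}{M}=\phi(k)+\frac{qe}{2M}\,|\vec\Omega+\vec\tau|^2. \tag{A2}$$
Thus $h\ge k$, with equality at $\vec\Omega=-\vec\tau$.

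## Appendix B

### B.1 The vertex

Suppose $q_i>0$ for all $i$. From $d\ln\omega=dE/q$, the differential of $g$ at the true spectrum is $L_{h,v}$, where
$$L_{k,v}=\sum_i\Big[k_i\,\frac{dM_i}{M_i}+\sqrt{k_i^2+M_i^2}\ \frac{dD_i-2E_i(v_i)\,dM_i}{2M_i\,q_i(v_i)}\Big]. \tag{B1}$$
By concavity, every spectrum $\theta+z$ compatible with the event satisfies
$$0\le g(\theta;\mathbf t)+L_{h,v}(z). \tag{B2}$$
Decays with $h=k$ have $g=0$. The allowed region therefore obeys $L_{k,v}(z)\ge0$ for every attainable $(k,v)$.

We claim that for a nondegenerate process these forms span the dual space. Suppose they all vanish on $z$, and write
$$L_{k,v}(z)=\sum_i\Big[\rho_ik_i+\beta_i(v_i)\sqrt{k_i^2+M_i^2}\Big].$$
A summand can be constant on an interval of $k_i$ only if $\rho_i=\beta_i=0$. This forces both components of $z$ in branch $i$ to vanish.

* If $\mathbf u\ne0$, the attainable $k$ contain an open subset of $\mathbb R^N$, because $\sum_ik_i=\mathbf u\cdot\mathbf t$ varies with $\mathbf t$. Hence $z=0$.
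* If $V_1$ is an interval, varying $v_1$ shows that $\beta_1$ is constant. Then $\beta_1q_1$ is an affine function of $E_1$. But $q_1=\sqrt{(M_1-E_1)^2-m_1^2}$ is not affine, since $m_1>0$. So $\beta_1=0$ throughout $V_1$, and both components of $z$ in branch 1 vanish. The remaining $k_2,\dots,k_N$ vary independently, so $z=0$.

Choose finitely many attainable forms $L_j$ that span, and set $\lambda=\sum_jL_j$. On the allowed region $\lambda(z)=\sum_j|L_j(z)|$, and the right side is a norm. This proves (6).

For uniqueness, suppose that $\theta$ and $\tilde\theta$ produce the same events, with unrestricted production at recoil $\mathbf u$. Then $\sum_iF_i(k_i)\ge\sum_ik_i$ for every $v$ and every $k$ with $|\sum_ik_i|\le|\mathbf u|$. The same holds for the inverse maps $F_i^{-1}$, which correspond to exchanging the two spectra.

If the first inequality were strict at some $k$, we could choose $k_i'<F_i(k_i)$ with $\sum_ik'_i=\sum_ik_i$. This would give $\sum_iF_i^{-1}(k_i')<\sum_ik_i'$, a contradiction. So the sum in (4) vanishes identically, for every $v$.

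If $\mathbf u\ne0$, this gives $a_i=1$ and $b_i=0$, hence $\tilde\theta=\theta$. If $V_1$ is an interval, setting $k=0$ shows that $\delta_1$ is constant. Then (5) vanishes identically, so $\tilde m_1=m_1$ and $\tilde D_1=D_1$. Varying $k_2,\dots,k_N$ independently gives $\tilde\theta=\theta$ again.

### B.2 The population of the boundary

Fix the mother momenta and the $v_i$, and let the decays be isotropic. For an arc $I$ of directions and small $\epsilon$, we claim that
$$c\,\epsilon^{N-1/2}\le\Pr\Big(\min_{\mathbf t\in I}g(\theta;\mathbf t)\le\epsilon\Big)\le C\epsilon^{N-1/2}. \tag{B3}$$
The constants are uniform for a given arc length, bounded momenta and $q_i$ bounded away from zero.

On bounded sets, $\phi'$ lies between two positive constants. By (A2), the condition $h_i-k_i\le\epsilon$ therefore describes a spherical cap about $-\vec\tau_i(\mathbf t)$, with radius comparable to $\sqrt\epsilon$. Now $g=\sum_i(h_i-k_i)$ is a sum of nonnegative terms. So at fixed $\mathbf t$, the set $\{g\le\epsilon\}$ lies between two products of $N$ such caps, each product having probability comparable to $\epsilon^N$.

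The vector $\vec\tau_i$ is the normalized image of $\mathbf t$ under an injective linear map. The map $\mathbf t\mapsto\vec\tau_i$ is thus bi-Lipschitz onto a great circle. Take of order $\epsilon^{-1/2}$ directions in $I$, spaced by a large multiple of $\sqrt\epsilon$. Their inner products of caps are disjoint, which gives the lower bound. After enlargement by a constant factor, their outer products cover the whole set, which gives the upper bound.

For $N=2$, the exponent $3/2$ agrees with the square-root edge found in [10].

To prove (11), fix $\tilde m<m$ and put $\tilde M=m_{T2}^{\max}(\tilde m)-\epsilon$. By (7), $\tilde M<M$ and $\tilde E(0)=E(0)-O(\epsilon)$, and the threshold condition holds for small $\epsilon$. From (1),
$$\tilde E(v)-E(v)=\frac{v^2}{2}\Big(\frac1{\tilde M}-\frac1M\Big)-O(\epsilon),$$
so $\delta(v)\ge cv^2-C\epsilon$.

At zero recoil $k_1=-k_2$. By (3), an incompatible event must then have a direction in which
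$$\sum_{i=1}^2\Big[\operatorname{arsinh}\frac{h_i}{M}-\operatorname{arsinh}\frac{k_i}{M}+\delta(v_i)\Big]<0 .$$
This requires $v_1^2,v_2^2=O(\epsilon)$, which has probability $O(\epsilon^2)$. It also requires $g(\theta;\mathbf t)=O(\epsilon)$, which has conditional probability $O(\epsilon^{3/2})$ by (B3). The product is (11).

### B.3 The error of the estimator

Let $\lambda$ be a combination, with positive coefficients, of forms $L_1,\dots,L_J$ that span and are attainable under $\nu_\theta$. If $z\ne0$ and $\lambda(z)\le0$, some $L_j(z)$ must be negative. By compactness of the unit sphere, there is $\gamma>0$ with
$$\min_jL_j(z)\le-\gamma|z|\qquad\text{whenever }\lambda(z)\le0. \tag{B4}$$
With a smaller $\gamma$, this persists under small changes of $\theta$ and $\lambda$. It therefore holds uniformly near $\theta_0$.

Say that an event is of type $j$ if, for some $\mathbf t$,
$$g(\theta;\mathbf t)\le\gamma\epsilon/2\qquad\text{and}\qquad\|L_{h,v}-L_j\|\le\gamma/2 .$$
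Restrict the production momenta, the $v_i$ and $\mathbf t$ to fixed small neighbourhoods of the values that define $L_j$. These neighbourhoods have positive probability. Within them, and for small $\epsilon$, the first condition implies the second, because $0\le h_i-k_i\le g$.

By (B3) and $\mathbb P\ge\alpha\nu_\theta$, each type has probability at least $c\,\epsilon^{N-1/2}$. All $J$ types thus occur in the sample, except with probability at most $J\exp(-cn\epsilon^{N-1/2})$.

Suppose they all occur. Let $\theta+z\in\mathcal A_n$ with $\lambda(z)\le0$, and choose $j$ as in (B4). For an event of type $j$, (B2) gives
$$0\le\tfrac12\gamma\epsilon-\gamma|z|+\tfrac12\gamma|z| ,$$
so $|z|\le\epsilon$. The set of such points is compact and contains $\theta$. A minimizer $\hat\theta$ therefore exists and lies in this set. This proves (9) for unequal mothers.

For identical mothers, restrict all forms to common masses and put $\lambda_v=dD-2E(v)\,dM$. The quantity (8) is no larger at $\theta+z$ than at $\theta$ exactly when $\lambda_{v_0}(z)\le0$. So it suffices to express $\lambda_{v_0}$ as a positive combination of spanning forms.

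Take all $v_i=v$. Reversing $\mathbf t$ reverses $k$, so (B1) supplies the two forms
$$\pm\frac{\mathbf u\cdot\mathbf t}{M}\,dM+\frac{\sum_i\sqrt{k_i^2+M^2}}{2Mq(v)}\,\lambda_v .$$
Their sum is a positive multiple of $\lambda_v$.

* If $\mathbf u\cdot\mathbf t\ne0$, the two forms with $v=v_0$ already span.
* If $v_0$ is interior to $V$, use the four forms with $v=v_\pm$. The forms $\lambda_{v_+}$ and $\lambda_{v_-}$ are independent, and $\lambda_{v_0}$ is a strict convex combination of them.

This completes the proof of part (a).

### B.4 Optimality

We use Le Cam's two-point bound [14]. Suppose that the distributions of the whole sample under $\theta$ and $\theta'$ have total variation distance at most $1/2$. Then, under one of them, any estimator errs by at least $|\theta-\theta'|/2$ with probability at least $1/4$. Below, $\theta'$ is at distance $\epsilon$ from $\theta$ in an arbitrary direction.

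**Part (b).** Let $S,S'$ be the sets of events compatible with $\theta,\theta'$, and let $\nu,\nu'$ be the reference distributions. For the trial spectrum $\theta'$, we have $|F_i(x)-x|\le C\epsilon$ on bounded sets. Since $F_i$ is increasing,
$$F_i(h_i)\ge\min(h_i,\,k_i+M_i)-C\epsilon .$$
An event from $\nu$ that lies outside $S'$ therefore has $g(\theta;\mathbf t)=O(\epsilon)$ for some $\mathbf t$. By (B3), $1-\nu(S')\le C\epsilon^{N-1/2}$. In the same way, $1-\nu'(S)\le C\epsilon^{N-1/2}$.

Define
$$\mathbb P=\tfrac12\nu+\tfrac12\nu'(\,\cdot\,|S),\qquad \mathbb P'=\tfrac12\nu'+\tfrac12\nu(\,\cdot\,|S').$$
These belong to $\mathcal P_\theta$ and $\mathcal P_{\theta'}$, and their total variation distance is at most $C\epsilon^{N-1/2}$. For $n$ events the distance is at most $n$ times larger. Taking $\epsilon$ to be a small multiple of $n^{-2/(2N-1)}$ proves (b).

**Part (c).** Let $\vec\Omega'$ be the direction of the mother in the rest frame of its visible system. Lorentz invariance gives
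$$\frac{d^3P}{P^0}\,d\Omega=\frac{M^2}{v^2}\,\frac{d^3p}{p^0}\,d\Omega' .$$
At fixed visible momenta,
$$\mathbf u=\sum_{i=1}^2\big(\mathbf c_i+B_i\vec\Omega_i'\big).$$
The vectors $\mathbf c_i$ and the $2\times3$ matrices $B_i$ depend smoothly on the visible momenta and on $\theta$. Each $B_i$ has rank two.

Let $J_\theta(\mathbf u)$ be the density of this sum for uniform $\vec\Omega'_i$. Its support is $K_1+K_2$. The observed density in (10) is proportional to $w_\theta J_\theta$, with respect to a measure independent of $\theta$. We show that, uniformly for visible momenta in a compact set,
$$\int\big(\sqrt{J_\theta}-\sqrt{J_{\theta'}}\big)^2d^2u\le C\epsilon^{3/2}. \tag{B5}$$

*Near the boundary.* A boundary point with outward normal $\mathbf t$ has a single preimage, given by $\vec\Omega_i'\propto B_i^{T}\mathbf t$. At this preimage, the normal component $x_1$ of $\mathbf u$ has a nondegenerate maximum on $S^2\times S^2$, and the tangential component $x_2$ has nonzero differential.

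Use $x_2$ as one coordinate. The Morse lemma with parameters gives three more coordinates $\xi\in\mathbb R^3$ in which $x_1=X(x_2,\theta)-|\xi|^2$, with $X$ smooth. Integrating over $\xi$ gives
$$J_\theta=d_+^{1/2}\,R,\qquad d=X-x_1 ,$$
where $R$ is the average of a smooth positive function over the sphere $|\xi|=\sqrt d$. The term linear in $\xi$ averages to zero, so $R$ is Lipschitz in $d$ and $\theta$.

Changing $\theta$ to $\theta'$ shifts $d$ by $O(\epsilon)$. The contribution of this patch to (B5) is thus at most
$$C\epsilon^2+C\epsilon^{3/2}\int_{-\infty}^{\infty}\big[(x+1)_+^{1/4}-x_+^{1/4}\big]^2dx ,$$
and the integral converges. By compactness, finitely many patches cover a fixed neighbourhood of the boundary.

*In the interior.* Each $\mathbf c_i+B_i\vec\Omega'_i$ has a density bounded below on $K_i$. Hence $J_\theta$ is bounded below on the part of its support outside that neighbourhood. It suffices there to bound $\int(J_\theta-J_{\theta'})^2d^2u$.

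The Fourier transform of $J_\theta$ is
$$\hat J_\theta(\mathbf s)=\prod_{i=1}^2e^{i\mathbf s\cdot\mathbf c_i}\,\frac{\sin|B_i^T\mathbf s|}{|B_i^T\mathbf s|},$$
so
$$|\hat J_\theta-\hat J_{\theta'}|\le C\min(1,\epsilon|\mathbf s|)\,(1+|\mathbf s|)^{-2}.$$
Plancherel's theorem bounds the interior contribution by $C\epsilon^2\ln(1/\epsilon)$. This proves (B5).

Including the weight $w_\theta$ and the normalization changes only the constant. The squared Hellinger distance between $\mathbb P_\theta$ and $\mathbb P_{\theta'}$ is therefore $O(\epsilon^{3/2})$. For $n$ events it is at most $n$ times larger, and the Hellinger distance bounds the total variation distance. Taking $\epsilon$ to be a small multiple of $n^{-2/3}$ proves (c).
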